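\documentclass[prl,amssymb,onecolumn]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Jamming and Glass Densities of Hard Spheres on a Random Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hard spheres interacting along the edges of a random $z$-regular graph were proposed by Mari, Krzakala and Kurchan as a model in which jamming and the glass transition can be told apart. The evidence has come from simulations and cavity calculations. We prove the separation and compute the densities involved, to leading order at large $z$, in any fixed dimension $d$ and for any finite mixture. Close packing occurs at $2\Delta\log z$, where $\Delta$ is the density of the best Euclidean packing of the mixture. Local protocols reach half of this value and no more. Translation-invariant ones have their own explicit threshold, $2^{-d}\log z$ for equal spheres. The entropy is given by a convex minimization, which locates the Kauzmann point. For weakly polydisperse discs this point lies strictly above the reach of every local protocol and strictly below close packing.
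\end{abstract}

\maketitle

In the mean-field theory of glasses, a hard-sphere system kept in equilibrium under compression exhausts its configurational entropy at a Kauzmann density $\varphi_K$. It then remains in a few glassy states until it reaches close packing at $\varphi_o$ \cite{KTW,PZ}. The replica method gives a detailed version of this picture in high dimension \cite{CKPUZ,IZ}.

Jamming is defined by a procedure. One inflates the particles from a random start and relaxes their overlaps, until this fails at a density $\varphi_J$ \cite{OHern}. Krzakala and Kurchan identified $\varphi_J$ with the point at which a simple algorithm fails on a constraint satisfaction problem \cite{KK}.

To compare the two notions, Mari, Krzakala and Kurchan (MKK) let each sphere interact with only $z$ others, and argued from simulations of polydisperse discs that they are distinct \cite{MKK}. M\'ezard, Parisi, Tarzia and Zamponi then studied the translation-invariant solutions of the cavity equations \cite{MPTZ}; see also \cite{CLR} for $d=1$. They pointed out that the model crystallizes, so that these solutions describe metastable phases. To our knowledge neither the true equilibrium at high density nor the reach of compression protocols has been determined. In this paper we obtain both at large $z$, with proofs that use no cavity assumption.

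\paragraph*{The model ---}
The $N$ particles live in the periodic unit cube of dimension $d$, and are the vertices of a uniformly random $z$-regular graph $G$. A configuration is \emph{admissible} if no two partners (neighbors in $G$) overlap. We write $Z$ for the volume of the set of admissible configurations.

Each particle belongs independently to one of $k$ species. Species $s$ has probability $p_s>0$ and radius $\ell r_s$. The $r_s$ are distinct, with extreme values $r_-$ and $r_+$, and $p_-=\min_s p_s$. We normalize $\omega\sum_s p_sr_s^d=1$, where $\omega$ is the volume of the unit ball. The density is the mean total volume of the partners of a particle,
\begin{equation}
\varphi=z\ell^d=uL,\qquad L=\log z .
\end{equation}
We fix $d$, the mixture and $u$, and let first $N\to\infty$ and then $z\to\infty$. The symbols $o(1)$ and $o_z(1)$ refer to these two limits. ``With high probability'' (whp) means with probability tending to one as $N\to\infty$, for each large enough $z$.

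The answers involve ordinary packings of $\mathbb R^d$ by spheres of radii $r_s$. Let $\cP\subset\mathbb R_+^k$ be the closure of the set of number densities $\nu=(\nu_s)$ of such packings that are periodic under some cubic lattice. This compact set is convex, since large cubes cut from different packings can be juxtaposed. It is also closed under decreasing a coordinate. The largest volume fraction of the mixture is
\begin{equation}
\Delta=\max\{x:\ xp\in\cP\}.
\end{equation}
For equal spheres this is the sphere packing constant $\Delta_d$. In general $\Delta_d\le\Delta\le1$, since the species can be segregated.

\paragraph*{Counting and coloring ---}
Fix a small $\eps>0$ and cut the box into $M$ equal cubes, as few as possible with diameter at most $\eps\ell r_-$. A \emph{site} $a$ is a cube together with a species, and $a\in s$ means that its species is $s$. There are $kM=O(z/L)\le z/2$ sites. Two sites \emph{conflict}, $a\sim b$, if the centers of their cubes are closer than $(1-\eps)\ell(r_a+r_b)$. Each site conflicts with itself, and with at most $B$ sites in all, where $B$ does not depend on $z$. The \emph{pattern} of a configuration labels each particle by its site. Spheres in conflicting sites overlap, so the pattern of an admissible configuration is \emph{proper}: no edge joins conflicting labels.

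Our first tool holds for any finite set of labels with a symmetric relation $\sim$. For a fixed labeling with frequencies $\mu_a$,
\begin{equation}
\Pr(\text{proper})\le N^{O(1)}e^{-zNE(\mu)/2},\qquad E(\mu)=\sum_{a\sim b}\mu_a\mu_b ,
\label{first}
\end{equation}
where the sum is over ordered pairs. To see this, generate $G$ by pairing $zN$ half-edges uniformly and conditioning on a simple graph. This event has probability bounded below as $N\to\infty$ \cite{Bol}. A half-edge at particle $i$ has at most $zN(1-y_i)\le zNe^{-y_i}$ allowed mates, where $y_i$ is the fraction of particles in conflict with $i$. The Kahn--Lov\'asz theorem states that a graph with degrees $d_h$ has at most $\prod_h(d_h!)^{1/(2d_h)}$ perfect matchings \cite{AF}. Dividing by $(zN-1)!!$, and using Stirling's formula and $\sum_iy_i=NE(\mu)$, gives (\ref{first}). We shall often use a \emph{blank} label, which conflicts with nothing.

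The second tool turns a density profile into Euclidean packings. Order the sites, give them masses $m_a\ge0$, and put $h_a=\sum_{b<a,\,b\sim a}m_b$. Going through the sites in order, give $a$ the lowest set of ``colors'' $C_a\subset[0,\infty)$ of length $m_a$ that avoids the colors of earlier conflicting sites. At most a length $h_a$ is skipped, so
\begin{equation}
C_a\subset[0,h_a+m_a],\qquad \int_{C_a}v\,dv\le m_a(h_a+m_a/2).
\label{fit}
\end{equation}
The sites sharing a color form a packing with radii $(1-\eps)\ell r_s$. Averaging over colors with any probability density $f$ gives, by convexity,
\begin{equation}
\Big((1-\eps)^d\ell^d\sum_{a\in s}\int_{C_a}f\Big)_{s}\in\cP .
\label{pack}
\end{equation}
With $f(v)=2(1-v)_+$ this will give a weighted form of the Motzkin--Straus inequality \cite{MS}. A related reduction to densest packings is known for the ground states of penetrable spheres \cite{Suto}.

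\paragraph*{Entropy and close packing ---}
For $0<u<2\Delta$ define
\begin{equation}
F(u)=\min\Big\{\sum_sp_sc_s:\ 0<c_s\le1,\ \Big(\frac{up_s}{2c_s}\Big)_s\in\cP\Big\}.
\label{F}
\end{equation}

\medskip\noindent
{\bf (A)} \emph{If $u>2\Delta$, whp there is no admissible configuration. If $u<2\Delta$, whp}
\begin{equation}
\frac1N\log Z=-\big[F(u)+o_z(1)\big]\log z .
\label{entropy}
\end{equation}
\emph{In particular, close packing occurs at $\varphi_o=(2\Delta+o_z(1))\log z$.}
\medskip

The formula describes clumps of mutually transparent particles, placed on a dense Euclidean packing. A clump of species $s$ holds a fraction $2c_sL/z$ of all particles. The constraint $c_s\le1$ says that it cannot exceed the largest independent set of $G$.

\emph{Lower bound on $Z$.} We use {\L}uczak's theorem: an Erd\H{o}s--R\'enyi graph of large constant mean degree $\zeta$ has whp chromatic number $(1+o_\zeta(1))\zeta/(2\log\zeta)$ \cite{Luczak}.

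To apply it, we show that the subgraph of $G$ on a fixed set $U$ of $\rho N$ particles, with $\rho$ small, is contained in an Erdős–Rényi graph with edge probability $(1+O(\rho))z/N$. We may work in the pairing model and ignore loops. Go through the vertices of $U$ in order, pairing their free half-edges one at a time. Each pairing hits a given later vertex of $U$ with conditional probability at most $q=1/[(1-2\rho)N]$. Give each half-edge an independent list, containing each vertex of $U$ independently with probability $q'$, where $1-(1-q')^{|U|}=q|U|$. A uniform pick from the list returns each vertex with probability $q$, so rejecting some picks reproduces the true probabilities. Then $i<j$ are joined only if $j$ is on one of the $z$ lists of $i$. These events are independent, with probability at most $zq'=(1+O(\rho))z/N$.

Now choose $c_s<1$ such that $(up_s/2c_s)_s$ is strictly below a point of $\cP$ in every coordinate. The sum $\sum_sp_sc_s$ can be made arbitrarily close to $F(u)$: move the optimal vector in (\ref{F}) slightly towards $\Delta p$, then shrink it slightly.

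Assign the particles of species $s$ at random to $\kappa_s=\lceil z^{1-c_s}\rceil$ groups. A group has $\rho=p_s/\kappa_s+o(1)$, so $\rho z=z^{c_s+o_z(1)}$. Whp it splits into at most $(1+o_z(1))\rho z/(2c_sL)$ independent sets, which are our clumps. The number of clumps of species $s$ is thus at most
\[
(1+o_z(1))\frac{p_sz}{2c_sL}=(1+o_z(1))\frac{up_s}{2c_s}\,\ell^{-d}.
\]
By Markov's inequality, whp $G$ allows this for at least half of all assignments.

For some fixed $\xi>0$, the box holds this many disjoint spheres of radii $(1+\xi)\ell r_s$. Share them once and for all among the groups, and give each clump one sphere of its group. Each particle may then sit anywhere within $\xi\ell r_-$ of the center of its sphere, a region of volume at least $1/z$. Different assignments give disjoint sets of admissible configurations. Hence
\[
N^{-1}\log Z\ge\sum_sp_s\log\kappa_s-L-o(1)\ge-L\sum_sp_sc_s-o(1).
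\]

\emph{Upper bounds.} Number the species in an order to be chosen, and order the sites species by species. For a pattern with frequencies $\mu$, put
\[
e_s=\frac z{2L}\sum_{a\in s}\mu_a\Big(\mu_a+2\sum_{b<a,\,b\sim a}\mu_b\Big),\qquad D_j=\sum_{s\le j}(p_s-e_s).
\]
Then $zE(\mu)/2=L\sum_se_s$. Integrating (\ref{first}) over positions gives
\begin{equation}
\mathbb E\,{\rm Vol}\Big\{\text{admissible},\ \sum_se_s\ge y\Big\}\le z^{-N(y-o(1))}.
\label{vol}
\end{equation}
We can also blank all species after the $j$th. Each remaining particle has fewer than $z$ sites, so
\begin{equation}
\mathbb E\,\#\{\text{proper patterns of species }1,\dots,j\text{ with }D_j\le y\}\le z^{N(y+o(1))}.
\label{count}
\end{equation}
Both expectations are over $G$, given species with frequencies $p_s+o(1)$. By (\ref{count}), whp every proper pattern has $D_j\ge-\eps$ for all $j$.

Take any $c_1\ge\dots\ge c_k>0$, and set $m_a=z\mu_a/(2Lc_s)$ for $a\in s$. Earlier sites have a value of $c$ at least as large, so $h_a\le (z/2Lc_s)\sum_{b<a,\,b\sim a}\mu_b$. With $f(v)=2(1-v)_+$, Eq.~(\ref{fit}) gives $\int_{C_a}f\ge2m_a-m_a(m_a+2h_a)$. Then (\ref{pack}) implies, for every vector $g\ge0$,
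\begin{equation}
(1-\eps)^d\,\frac u2\sum_sg_s\Big(\frac{2p_s}{c_s}-\frac{e_s}{c_s^2}\Big)\le\max_{\nu\in\cP}g\cdot\nu+o(1).
\label{key}
\end{equation}

For close packing, let $g\ne0$ support $\cP$ at the boundary point $\Delta p$. We have $g\ge0$, because coordinates can be decreased within $\cP$. Take $c_s=1$ and order the species by decreasing $g_s$. With $g_{k+1}=0$, summation by parts gives
\[
\sum_sg_s(p_s-e_s)=\sum_j(g_j-g_{j+1})D_j\ge-g_1\eps .
\]
If a proper pattern exists, (\ref{key}) therefore forces $u\le2\Delta+O(\eps)$. Since $\eps$ is arbitrary, this proves the first part of (A).

For $u<2\Delta$, rewrite (\ref{F}) in the variables $\nu_s=up_s/2c_s$. It is the minimum of the strictly convex function $(u/2)\sum_sp_s^2/\nu_s$ on $\cP$, under the constraints $\nu_s\ge up_s/2$. The gradient is $-(2/u)(c_s^2)_s$, and $\Delta p$ satisfies the constraints strictly. So there are Lagrange multipliers $\lambda_s\ge0$, vanishing unless $c_s=1$, such that the optimal $\nu$ maximizes $g\cdot\nu$ on $\cP$ for
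\[
g_s=c_s^2+\lambda_s=(1+\lambda_s)c_s^2 .
\]
The maximum is $(u/2)\sum_s(1+\lambda_s)p_sc_s$. Order the species so that both $c_s$ and $\lambda_s$ are nonincreasing. Equation (\ref{key}) becomes $\sum_s(1+\lambda_s)(e_s-p_sc_s)\ge-O(\eps)$. With $\lambda_{k+1}=0$, this reads
\begin{equation}
\sum_se_s\ge F(u)+\sum_j(\lambda_j-\lambda_{j+1})D_j-O(\eps).
\label{gap}
\end{equation}
As $D_j\ge-\eps$, whp all admissible configurations have $\sum_se_s\ge F(u)-O(\eps)$. Equation (\ref{vol}) and Markov's inequality complete the proof of (A).

\paragraph*{The glass transition ---}
Let $\nu^\circ$ be the unique minimizer of $\sum_sp_s^2/\nu_s$ on $\cP$, and put
\begin{equation}
u_K=2\min_s\nu_s^\circ/p_s\le2\Delta .
\end{equation}

\medskip\noindent
{\bf (B)} \emph{The function $F$ is linear for $u\le u_K$, and strictly above its linear continuation for $u_K<u<2\Delta$. For each $u$ in the latter interval, some nonempty set of species has no configurational entropy at order $\log z$: for every $\delta>0$, whp all but an exponentially small fraction of $Z$ is carried by at most $z^{\delta N}$ patterns of these species.}
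\medskip

The first sentence holds because $\nu^\circ$ obeys $\nu_s\ge up_s/2$ exactly when $u\le u_K$. For $u>u_K$ the multipliers cannot all vanish, since otherwise the optimum would be $\nu^\circ$. Let $j$ be the last index with $\lambda_j>0$. By (\ref{gap}), admissible configurations with $D_j>\delta/2$ have $\sum_se_s\ge F(u)+\lambda_j\delta/2-O(\eps)$. For small $\eps$, Eqs.~(\ref{vol}) and (\ref{entropy}) show that they make up an exponentially small fraction of $Z$. By (\ref{count}), the others use at most $z^{\delta N}$ patterns of species $1,\dots,j$. Changing $\eps$ changes the number of patterns by a factor $e^{O(N)}$, uniformly in $z$, so the statement holds at every fixed resolution. This proves (B).

We therefore identify $u_K\log z$ with the Kauzmann density. In the construction above, species $s$ contributes a configurational entropy $p_s(1-c_s)\log z$, and $u_K$ is the first density at which one of these terms vanishes. The function $uF(u)=\min\sum_s(up_s)^2/2\nu_s$ is convex, so $F$ has finite slope on $(0,2\Delta)$. If $u_K<2\Delta$, the limiting pressure $F'(u)$, in units of $z$, is thus finite at the transition. For equal spheres, $F(u)=u/2\Delta_d$ and $u_K=2\Delta_d$.

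The phase that turns into a glass is not the uniform liquid. To leading order the Bethe entropy of the liquid \cite{MKK} is
\[
-\frac{uL}2\sum_{s,s'}p_sp_{s'}\,\omega(r_s+r_{s'})^d\le-uL .
\]
For $d\le3$ we have $\Delta\ge\Delta_d>1/2$, so $F(u)\le u/2\Delta<u$. At these densities the true entropy exceeds that of the liquid for every fixed mixture. The Gaussian approximation of Ref.~\cite{MPTZ}, expanded at large $z$, puts the amorphous close packing of equal spheres at $u=2^{1-d}$. The true value is larger by a factor $2^d\Delta_d$.

\paragraph*{Jamming ---}
Give each particle an independent, identically distributed \emph{seed}, containing its species and any other randomness, such as its initial position and thermal noise. A \emph{local protocol} of range $R$ is a rule that either places a particle or discards it, as a function of the seeded graph within distance $R$ of that particle. Retained partners must not overlap. The rule and $R$ may depend on $z$ and $u$, but not on $N$. Let $\gamma$ be the probability of discarding the root of the $z$-regular tree. This is also the limiting discarded fraction on $G$.

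A protocol is \emph{homogeneous} if it has no preferred origin. Precisely, translations of the box act on the seeds, preserving their law and their species, and translating all seeds translates the output.

A class of protocols has \emph{threshold} $u_*$ if two things hold. For $u<u_*$, it contains protocols with $\gamma=o_z(1)$. For $u>u_*$, there are $\gamma_0>0$ and $z_0$ such that $\gamma\ge\gamma_0$ for all $z\ge z_0$ and all its protocols, whatever their range.

\medskip\noindent
{\bf (C)} \emph{Local protocols have threshold $\Delta$. Homogeneous local protocols have threshold $u_h$, where}
\begin{equation}
\frac1{u_h}=\max_s\sum_{s':\,r_{s'}\ge r_s}p_{s'}\,\omega\,(r_s+r_{s'})^d .
\label{uh}
\end{equation}
\emph{For equal spheres, $u_h=2^{-d}$.}
\medskip

For independent sets, Rahman and Vir\'ag \cite{RV}, following Gamarnik and Sudan \cite{GS}, proved that local algorithms reach half of the optimum. We use their idea of comparing many correlated runs, and Wein's idea of choosing the runs successively so that each adds a small prescribed amount \cite{Wein}. The new step is to deduce a constraint on the whole spatial profile.

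\emph{The profile of a protocol.} Put $\alpha=L/z$, and let $\mu_a$ now be the probability that the root is placed at site $a$. Let $T$ be the trivial group or, for a homogeneous protocol, the group of the $M$ translations of the grid. Let $S$ be a nonempty union of at most $J$ orbits of sites under $T$. We claim that, for $0<\delta<1$ and $z$ large in terms of $\delta$, $J$ and $B$,
\begin{equation}
\min_{a\in S}\ \sum_{b\in S,\,b\sim a}\mu_b<(1+\delta)\alpha .
\label{load}
\end{equation}

We start from an entropy inequality of a standard kind \cite{RV,BS}. If a local rule labels the tree properly, the law $\pi$ of the label of the root satisfies
\begin{equation}
zE(\pi)/2\le H(\pi),
\label{ent}
\end{equation}
where $H$ is the Shannon entropy. Indeed, run the rule on $G$ and blank the $o(N)$ vertices whose ball of radius $R+1$ is not a tree. Whp this gives a proper labeling with frequencies $\pi+o(1)$. There are $e^{NH(\pi)+o(N)}$ labelings with such frequencies, so (\ref{first}) implies (\ref{ent}). Blanking all sites but $a$ gives $z\mu_a^2/2\le\mu_a\log(e/\mu_a)$, and hence $\mu_a\le2\alpha$.

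Suppose that (\ref{load}) fails. Blank discarded particles and all sites outside $S$, and put $W=|T|\alpha$. Then $\mu(S)\le2JW$. Summing $\sum_{b\in S,\,b\sim a}\mu_b\ge\alpha$ over one orbit gives $\mu(S)\ge W/B$.

Refresh each seed independently at rate one in an auxiliary time, and run the protocol at times $\tau_1\le\dots\le\tau_n$. The root receives a word $(a_1,\dots,a_n)$. Say that two words conflict if they conflict in some letter. The words then form a proper local labeling. Let $(b_1,\dots,b_n)$ be an independent copy of the word. The quantity $E$ in (\ref{ent}) equals $\sum_tE_t$, where
\[
E_t=\Pr(a_t\sim b_t,\ \ a_{t'}\not\sim b_{t'}\text{ for all }t'<t).
\]
We have $\alpha W/B\le E_1\le2B\alpha$ and $E_t\le E_1$. As a function of $\tau_t$, the probability $E_t$ is continuous, because finitely many seeds are involved. It vanishes at $\tau_t=\tau_{t-1}$. As $\tau_t\to\infty$ it tends to $E_1(1-\sum_{t'<t}E_{t'})$, which is at least $\alpha W/2B$ for fixed $n$ and large $z$. We can therefore choose the times one by one so that
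\begin{equation}
E_t=\eta\alpha W\quad(2\le t\le n),\qquad\eta=\delta/4B .
\label{Et}
\end{equation}

Call the word $a$ \emph{fresh at $t$} if $a_t\in S$ and, for every $t'<t$,
\[
{\Pr}_b(b_{t'}\sim a_{t'},\ b_t\sim a_t)\le\delta\alpha/2n .
\]
Let $f_t$ be the probability of being fresh at $t$. A fresh word has its first conflict with $b$ at $t$ with probability at least $(1+\delta/2)\alpha$. For $t\ge2$, Eq.~(\ref{Et}) then gives $f_t\le\eta W$. By invariance under $T$, the probability of being fresh with $a_t$ equal to a given site is at most $f_t/|T|\le\eta\alpha$. Now count first conflicts at $t$ in which $a$ is fresh, add those in which $b$ is fresh, and subtract those in which both are:
\begin{equation}
E_t\ge(2+\delta)\alpha f_t-B\eta\alpha f_t,\qquad\text{so}\qquad f_t\le\frac{\eta W}{2+\delta/2}.
\label{ft}
\end{equation}

Next we show that only fresh letters carry entropy of order $L$. For any $a_{t'}$,
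\[
\sum_{a\in S}{\Pr}_b(b_{t'}\sim a_{t'},\ b_t\sim a)\le B\,{\Pr}_b(b_{t'}\sim a_{t'})\le2B^2\alpha .
\]
Given the past, at most $K=1+4n^2B^2/\delta$ values of $a_t$ are therefore not fresh, the blank included. If the past is entirely blank, only the blank is not fresh. Consider the trial distribution that gives weight $1/z$ to each fresh value and shares the remainder, at least $1-|S|/z\ge1/2$, equally among the others. Gibbs' inequality yields
\[
H(a_t\,|\,a_1,\dots,a_{t-1})\le f_tL+n\mu(S)\log(2K)+2|S|/z=f_tL+O(W),
\]
with a constant that depends only on $n$, $\delta$, $J$ and $B$.

Sum over $t$, using (\ref{ft}) and $f_1=\mu(S)\le2JW$. Inserting this and (\ref{Et}) in (\ref{ent}), and dividing by $WL$, we find
\[
\frac{(n-1)\eta}2\le2J+\frac{(n-1)\eta}{2+\delta/2}+O(1/L).
\]
This is false if we take first $n$ and then $z$ large. So (\ref{load}) holds, uniformly in $R$.

\emph{Homogeneous protocols stop at $u_h$.} Let $s$ attain the maximum in (\ref{uh}), and let $S$ consist of all sites of radius at least $r_s$. Then $J\le k$. By homogeneity, a site of species $s'$ has $\mu_b\ge p_{s'}(1-\gamma/p_-)/M$. For any $a\in S$, the cubes of the sites of species $s'$ that conflict with $a$ cover a ball of radius $(1-2\eps)\ell(r_s+r_{s'})$. Since $\ell^d=u\alpha$, Eq.~(\ref{load}) gives
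\[
(1-2\eps)^d(1-\gamma/p_-)\,u/u_h<1+\delta .
\]
For $u>u_h$ and small $\eps$ and $\delta$, this bounds $\gamma$ away from zero.

\emph{Sequential insertion reaches $u_h$.} This is a geometric version of greedy coloring \cite{GM}. Insert the particles by decreasing radius, breaking ties with independent uniform times. Each particle has $Q=\Theta(z/L)$ candidate positions. They form a cubic grid of spacing at least $4\ell r_+$, shifted by a uniform vector that is part of its seed. The particle takes a uniformly random candidate among those not blocked by an earlier retained partner, and is discarded if there is none.

Condition on the seed of the root. The position of an earlier partner depends only on its own branch of the tree, so the $z$ partners act independently. Each blocks at most one candidate. Given its species, a retained earlier partner is uniformly placed. It therefore blocks a given candidate with probability at most $\beta\alpha$, where $\beta=u/u_h<1$.

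The number $X$ of free candidates thus has $\mathbb EX\ge Q(1-\beta\alpha)^z=z^{1-\beta-o_z(1)}$. The events that two given candidates are free are negatively correlated, because $(1-w-w')^z\le(1-w)^z(1-w')^z$. Chebyshev's inequality gives $\Pr(X=0)\le1/\mathbb EX=o_z(1)$. To make the range finite, also discard every particle from which a path of $R$ edges runs backwards in the insertion order. This has probability at most $z^R/(R+1)!$, which is negligible for large $R$. The second half of (C) follows.

\emph{Compression at a finite rate.} Start from independent uniform positions, and prescribe any schedule of sizes and temperatures whose duration does not depend on $N$. Evolve the system by gradient descent or Langevin dynamics with Lipschitz pair forces, or by single-particle Monte Carlo moves at Poisson times. The final positions are approximated arbitrarily well by homogeneous rules of finite range. In the first two cases, the $R$th Picard iterate has range $R$ and error at most $C^R/R!$, with $C$ independent of $N$. In the third, a bound of the same form holds for the probability that a time-ordered chain of $R$ moves reaches the root.

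Suppose the final density has $u>u_h$, and fix $u'\in(u_h,u)$. Shrink the spheres to $u'$ and discard those that still overlap. Applying (C) to the approximations, we see that a fraction at least $\gamma_0$ of the particles ends with a relative overlap of at least $1-(u'/u)^{1/d}$. Neither number depends on the schedule or its duration. Define $\varphi_J$ as the largest density at which the overlaps can relax away, with $N\to\infty$ taken before the long-time limit. Then
\begin{equation}
\varphi_J\le(u_h+o_z(1))\log z .
\end{equation}
For equal spheres, $\varphi_o/\varphi_J$ is asymptotically at least $2^{d+1}\Delta_d$. This exceeds $7.2$ for $d=2$ and $11.8$ for $d=3$.

\paragraph*{Jamming on a template ---}
A general local protocol may be handed a dense Euclidean packing in advance. For $u<\Delta$ and small $\delta$, the box holds a packing with $Q_s=\lceil(1+\delta)p_s/\alpha\rceil$ spheres of each species $s$. Run sequential insertion, with the $Q_s$ centers as the candidates of species $s$. A partner blocks only the center it occupies. By symmetry it blocks a given one with probability at most $p_s/Q_s\le\alpha/(1+\delta)$. The previous argument gives $\gamma=o_z(1)$.

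No local protocol does better. Cover a fraction at least $1-\delta$ of the box by blocks of $\Lambda^d$ cubes, separated by corridors wider than the range of conflicts. The side $\Lambda$ can be chosen independent of $z$. By averaging, some translate of this arrangement leaves mass at most $\delta$ of $\mu$ outside the blocks.

In each block apply (\ref{load}) repeatedly, with $T$ trivial and $J=k\Lambda^d$, each time removing a site that attains the minimum. Order the sites in reverse order of removal. Put $m_a=\mu_a/[(1+\delta)\alpha]$ inside the blocks, and drop all other sites. Then $h_a+m_a\le1$, so $C_a\subset[0,1]$. Equation (\ref{pack}), with $f$ uniform on $[0,1]$, gives
\[
(1-\eps)^d\,u\,\Big(1-\frac{\gamma+\delta}{p_-}\Big)\le(1+\delta)\Delta .
\]
For $u>\Delta$ and small $\eps$ and $\delta$, this bounds $\gamma$ away from zero and completes the proof of (C).

\paragraph*{Jamming versus Glass ---}
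It remains to put the densities in order. Let $\theta=(r_+/r_-)^d$.

\medskip\noindent
{\bf (D)} \emph{For rods or discs with $1<\theta<1+p_-/2$,}
\begin{equation}
u_h<\Delta<u_K<2\Delta .
\label{chain}
\end{equation}
\emph{Under the same condition on $\theta$, the first two inequalities hold in every dimension.}
\medskip

This includes equimolar mixtures of two discs with any size ratio in $(1,1.11]$.

To prove it, put $\sigma=\Delta_d/(\omega r_+^d)$. Comparison with equal spheres shows that $\cP$ contains the simplex $\sum_s\nu_s\le\sigma$, and that $\max_{\cP}\sum_s\nu_s=\theta\sigma$. Hence $\sigma\le\Delta\le\theta\sigma$. Take the smallest species in (\ref{uh}) and use the Minkowski--Hlawka bound $\Delta_d\ge2^{1-d}$. This gives $u_h\le1/(2^d\omega r_-^d)\le\theta\sigma/2<\Delta$.

Next put $Y_s=\Delta p_s/\nu^\circ_s$, so that $u_K=2\Delta/\max_sY_s$. Comparing the minimizer $\nu^\circ$ with $\Delta p$ gives $\sum_sp_sY_s\le1$. Also $\sum_sp_s/Y_s=\sum_s\nu_s^\circ/\Delta\le\theta$. Therefore
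\[
\sum_sp_s\big(Y_s+Y_s^{-1}-2\big)\le\theta-1<p_-/2 .
\]
Every term is nonnegative, so $Y_s+Y_s^{-1}<5/2$. Thus $Y_s<2$, and $u_K>\Delta$.

Finally, suppose that $u_K=2\Delta$, that is, $\nu^\circ\ge\Delta p$. Assume first that $\nu^\circ_j>\Delta p_j$ for some $j$. Since $\Delta(1-p_j)\le\theta\sigma(1-p_-)<\sigma$, the vector obtained from $(1+\xi)\Delta p$ by deleting species $j$ lies in $\cP$ for small $\xi>0$. Mixing a little of this vector into $\nu^\circ$ gives a point of $\cP$ that exceeds $\Delta p$ in every coordinate. This contradicts the definition of $\Delta$.

So $\nu^\circ=\Delta p$. The gradient of $\sum_sp_s^2/\nu_s$ there is proportional to $(1,\dots,1)$, and optimality forces $\Delta=\max_{\cP}\sum_s\nu_s=\theta\sigma$. For rods this is false, since $\Delta=1<\theta\sigma$.

For discs we use Fejes T\'oth's argument \cite{FT}. The Voronoi cell of a disc of species $s$ contains a disc of radius $\bar r_s=(r_s+r_-)/2$. If the cell has $n$ sides, its area is at least
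\[
n\tan(\pi/n)\,\bar r_s^{\,2}\ge n\tan(\pi/n)\,r_-^2+\pi(\bar r_s^{\,2}-r_-^2).
\]
The function $n\tan(\pi/n)$ is convex and decreasing, and the mean of $n$ in a periodic packing is at most six. Hence every $\nu\in\cP$ obeys
\[
\sum_s\nu_s\big[2\sqrt3\,r_-^2+\pi(\bar r_s^{\,2}-r_-^2)\big]\le1 .
\]
At $\nu=\Delta p$ this gives $\Delta<1/(2\sqrt3\,r_-^2)=\theta\sigma$, a contradiction. This proves (D).

\paragraph*{Conclusion ---}
At large connectivity the MKK model has four characteristic densities, each a definite multiple of $\log z$. Homogeneous protocols stop at $u_h$, protocols with a template stop at $\Delta$, the entropy crisis occurs at $u_K$, and admissible configurations disappear at $2\Delta$. For weakly polydisperse discs all four differ. The distinction drawn in Ref.~\cite{MKK} therefore holds with gaps comparable to the densities themselves, and it holds for every local way of preparing the packing.

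These results have limits. They hold to leading order in $\log z$, so the singularity in (B) is established for the limiting entropy and not at a given finite $z$. For equal spheres this order does not resolve $\varphi_K$ from $\varphi_o$. The thresholds in (C) allow a vanishing fraction of discarded particles and are sharp for classes of protocols; gradient descent itself may stop earlier. We have not treated run times that grow with $N$, the dynamical transition, or the isostaticity and soft modes observed by MKK.

\end{document}
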